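# Billig's extensions of diffeomorphism groups by multiplying two matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billig constructed an abelian extension of the diffeomorphism group of a torus by the space of 2-forms. We show that its group law is the image, under a trace, of ordinary matrix multiplication. The cocycle comes from the last term of
$$(f+df)\wedge(g+dg)=fg+d(fg)+df\wedge dg .$$
This proves Billig's theorem with no cocycle identity to verify. His second extension, for manifolds with a volume form, also follows from one matrix product. We then give an elementary proof that the first extension does not split.

## 1. The theorem and its known proofs

Let $\mathbb T^N=\mathbb R^N/\mathbb Z^N$ and $D=\mathrm{Diff}(\mathbb T^N)$, with product $FG=F\circ G$. Write $\Omega^k$ for the smooth real $k$-forms and $F^J$ for the Jacobian matrix of $F$. For $F,G\in D$ we always put
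$$f=G^*(F^J)=F^J\circ G,\qquad g=G^J ,$$
so the chain rule reads $(FG)^J=fg$. Both $d$ and pull-back act on matrices entry by entry.

The main theorem of [B] is the following.

**Theorem 1** (Billig [B, Theorem 3.2]). *The product*
$$(F,\alpha)(G,\beta)=\Big(FG,\ G^*\alpha+\beta+\operatorname{Tr}\big(f^{-1}df\wedge dg\,g^{-1}\big)\Big)\tag{1}$$
*makes $E=D\times\Omega^2$ a group, which is an extension of $D$ by the abelian group $\Omega^2$.*

**Known proofs.** There are two standard routes.

* *Pull-back from the gauge group* [B]. One checks, by expanding both sides for three maps $f,g,h$, that the trace in (1) is a 2-cocycle on $\mathrm{Map}(\mathbb T^N,GL_N)$. This is the Polyakov–Wiegmann cocycle; see [LMNS]. One then checks its $D$-invariance. Finally, a second calculation with three elements shows that invariant cocycles pull back along crossed homomorphisms.

* *Cup product.* This is the shortest earlier route I know. See Neeb [N2, §3] and [N1, Appendix F], and Billig–Neeb [BN, §II] for the Lie algebra version. A connection $\nabla$ gives a 1-cocycle $F\mapsto F^*\nabla-\nabla$ in the module of $\mathrm{End}(T\mathbb T^N)$-valued 1-forms. The pairing $\operatorname{Tr}(\cdot\wedge\cdot)$ on this module is equivariant. One proves or quotes that a cup product of 1-cocycles is a 2-cocycle. A computation for the flat connection then identifies this cocycle with the one in (1).

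Frenkel and Kim [FK, Proposition 4.2] verify the cocycle identity directly for an integrated version. For the formal disc, the corresponding extension appears in work of Gorbounov, Malikov and Schechtman on vertex algebras [GMS].

**What is new.** Section 2 proves Theorem 1 by multiplying two matrices and taking a trace. The earlier proofs are not long, but both establish a cocycle identity in three group elements, and both use auxiliary cocycles to do so. Here associativity is inherited from matrix multiplication, and the same computation produces formula (1). The proof needs no auxiliary cocycle, connection, tensor module or lemma from group cohomology. The computation uses only the chain rule, the Leibniz rule and cyclicity of the trace.

The idea of regarding $df\wedge dg$ as the correction term of an associative product is borrowed from the Fedosov product, as used by Cuntz and Quillen [CQ]. I have not seen it applied to Billig's theorem.

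Sections 3 and 4 are not needed for Theorem 1. They treat Billig's second extension and the non-triviality statement that [B] makes without proof.

## 2. Proof of Theorem 1

Let $R$ be the ring of $N\times N$ matrices of differential forms on $\mathbb T^N$, modulo forms of degree at least 3. Pull-back is a right action of $D$ on $R$ by ring automorphisms. Hence the semidirect product law
$$(F,P)(G,Q)=(FG,\ G^*P\wedge Q)\tag{2}$$
on $D\times R$ is associative.

Let $S\subset D\times R$ consist of the pairs $(F,\,F^J+dF^J+A)$, where $A$ is any matrix of 2-forms. Define $\pi:S\to E$ by
$$\pi(F,\,F^J+dF^J+A)=\big(F,\ \operatorname{Tr}((F^J)^{-1}A)\big).$$
This map is onto, since $A=\alpha F^J/N$ gives $(F,\alpha)$.

Take two elements $(F,\,F^J+dF^J+A)$ and $(G,\,g+dg+B)$ of $S$, with images $(F,\alpha)$ and $(G,\beta)$. Put $a=G^*A$. By the Leibniz rule, the matrix in their product (2) is
$$(f+df+a)\wedge(g+dg+B)=fg+d(fg)+(ag+fB+df\wedge dg).$$
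Since $fg=(FG)^J$, the product lies in $S$. By cyclicity of the trace, the 2-form that $\pi$ assigns to it is
$$\operatorname{Tr}\big(g^{-1}f^{-1}(ag+fB+df\wedge dg)\big)
=\underbrace{\operatorname{Tr}(f^{-1}a)}_{G^*\alpha}+\underbrace{\operatorname{Tr}(g^{-1}B)}_{\beta}+\operatorname{Tr}\big(f^{-1}df\wedge dg\,g^{-1}\big).$$
Thus the surjection $\pi$ carries the associative product (2) to the product (1). Therefore (1) is associative.

The rest is read off from (1). The trace term vanishes if $F$ or $G$ is the identity, so $(\mathrm{id},0)$ is a unit. The equation $(F,\alpha)(F^{-1},\beta)=(\mathrm{id},0)$ can be solved for $\beta$, so $E$ is a group. The projection $E\to D$ is a surjective homomorphism whose kernel is the additive group $\Omega^2$. ∎

**Remark.** As in [B], the torus may be replaced by any parallelizable manifold. Take $F^J$ to be the matrix of the tangent map of $F$ in a global frame. The proof is unchanged.

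## 3. The second extension

Let $X$ be a manifold with a volume form $\omega$. For $F\in\mathrm{Diff}(X)$ put $\ell_F=\ln|F^*\omega/\omega|$. Then $\ell_{FG}=G^*\ell_F+\ell_G$.

**Theorem 2** (Billig [B, Theorem 4.1]). *The formula $b(F,G)=(G^*\ell_F)\,d\ell_G$ defines a 2-cocycle on $\mathrm{Diff}(X)$ with values in $\Omega^1(X)/d\Omega^0(X)$.*

*Proof.* We use the familiar matrix form of the Heisenberg group. For $\alpha\in\Omega^1(X)$ put
$$U(F,\alpha)=\begin{pmatrix}1&\ell_F&\alpha\\0&1&d\ell_F\\0&0&1\end{pmatrix}.$$
Matrix multiplication gives
$$G^*U(F,\alpha)\wedge U(G,\beta)=U\big(FG,\ G^*\alpha+\beta+b(F,G)\big).$$
So the product $(F,\alpha)(G,\beta)=(FG,\ G^*\alpha+\beta+b(F,G))$ is a restriction of the law (2), now for $3\times3$ matrices of forms on $X$. It is therefore associative, which says exactly that $b$ is an $\Omega^1(X)$-valued 2-cocycle. Pull-back preserves exact forms, so $b$ descends to the quotient. ∎

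For $X=S^1$, integrating $b$ over the circle gives the Virasoro–Bott cocycle.

## 4. Infinitesimal cocycles and non-triviality

Let $F_s$ and $G_t$ be the flows of vector fields $v$ and $w$. On the torus, $F_s^J=I+s\,v^J+O(s^2)$, where $v^J=(\partial v_i/\partial x_j)$. So the derivative $\partial_s\partial_t$ at $s=t=0$ of the trace term in (1) is
$$\sigma(v,w)=\operatorname{Tr}(dv^J\wedge dw^J)=-\sigma(w,v).$$
This is the Lie algebra cocycle called $d\tau_1$ in [B]. Likewise $\ell_{F_s}=s\operatorname{div}v+O(s^2)$, so the mixed derivative of $b(F_s,G_t)$ is $(\operatorname{div}v)\,d(\operatorname{div}w)$. This recovers Remark 8 and Corollary 4.2 of [B], in the normalization used there.

Let $D_{\rm vol}\subset D$ be the group of volume-preserving diffeomorphisms. The introduction of [B] states that $E$ remains non-trivial over $D_{\rm vol}$. This requires $N\ge2$, since $\Omega^2=0$ for $N=1$.

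For the Lie algebra of all vector fields, [B] quotes Dzhumadil'daev's classification [D], which shows that $\sigma$ is non-trivial. On Hamiltonian fields in dimension two, $\sigma$ is essentially Vey's non-trivial cocycle [V]. The following argument uses neither result. I have not found part (a) in the literature.

**Theorem 3.** *Let $N\ge2$.*

*(a) The extension $E\to D$ does not split, even as an extension of abstract groups. For $N\ge3$ the same holds for its restriction to $D_{\rm vol}$.*

*(b) For $N=2$, the restriction to $D_{\rm vol}$ has no smooth splitting.*

*In particular, the restriction to $D_{\rm vol}$ is a non-trivial extension of Lie groups for every $N\ge2$.*

No claim is made about non-smooth splittings over $D_{\rm vol}$ when $N=2$.

*Proof.* Suppose that $F\mapsto(F,\gamma_F)$ is a homomorphism on the group in question. Let $\varphi(F)$ be the value of the 2-form $\gamma_F$ at the point $0$.

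Take vector fields $v,w$ that vanish at $0$ together with their first derivatives, and whose flows $F_s,G_t$ lie in the group. Near $p=0$ we have $F_s(p)=p+s\,v(p)+O(|p|^3)$. So $F_s$ fixes $0$, and at that point $F_s^J=I$ and $dF_s^J=s\,dv^J$. The same holds for $G_t$ and $w$. Evaluating (1) at $0$ gives
$$\varphi(F_sG_t)=\varphi(F_s)+\varphi(G_t)+st\,\sigma(v,w)|_0 .$$
Exchange the two flows and subtract:
$$\varphi(F_sG_t)-\varphi(G_tF_s)=2st\,\sigma(v,w)|_0 .\tag{3}$$

**(a)** By (3), it suffices to find commuting fields of this kind with $\sigma(v,w)|_0\neq0$.

First let $N\ge3$, and call the first three coordinates $x,y,z$. Choose a smooth function $h$, supported in a small ball about $0$, with $h=z$ near $0$. Put
$$L=h_z\,(x\partial_x+y\partial_y)-(3h+xh_x+yh_y)\,\partial_z,\qquad v=xL,\qquad w=yL .$$
Then $Lx=h_zx$, $Ly=h_zy$ and $\operatorname{div}L=-h_z$. It follows that
$$[v,w]=(x\,Ly-y\,Lx)L=0,\qquad \operatorname{div}v=Lx+x\operatorname{div}L=0,$$
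and similarly $\operatorname{div}w=0$. So the flows commute and preserve volume.

Near $0$ we have $L=x\partial_x+y\partial_y-3z\partial_z$. Omitting the rows and columns beyond the third, which vanish,
$$v^J=\begin{pmatrix}2x&0&0\\y&x&0\\-3z&0&-3x\end{pmatrix},\qquad
w^J=\begin{pmatrix}y&x&0\\0&2y&0\\0&-3z&-3y\end{pmatrix}.$$
Hence $\sigma(v,w)|_0=(2-1+2+9)\,dx\wedge dy\neq0$. This excludes a splitting over $D_{\rm vol}$, and so also over $D$.

For $N=2$ take $L=\chi\,(x\partial_x+y\partial_y)$, where $\chi$ is a cutoff function equal to $1$ near $0$. Again $v=xL$ and $w=yL$ commute. Near $0$ their Jacobians are the upper left $2\times2$ blocks above, so $\sigma(v,w)|_0=3\,dx\wedge dy\ne0$.

**(b)** Suppose $\varphi$ is smooth on $D_{\rm vol}$, and apply $\partial_s\partial_t$ to (3) at $s=t=0$. By the definition of the Lie algebra of a Lie group, the left side becomes the derivative of $\varphi$ at the identity along the bracket of $v$ and $w$. So $\sigma(v,w)|_0$ depends only on $[v,w]$. We show that this is false.

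For a function $H$ let $v_H=H_y\partial_x-H_x\partial_y$, a divergence-free field. We have $[v_H,v_K]=-v_{\{H,K\}}$, where $\{H,K\}=H_xK_y-H_yK_x$, and
$$\sigma(v_H,v_K)=2\,dH_{xy}\wedge dK_{xy}-dH_{xx}\wedge dK_{yy}-dH_{yy}\wedge dK_{xx}.$$
Put $\xi=\sin(2\pi x)/(2\pi)$ and $\eta=\sin(2\pi y)/(2\pi)$, and consider the two pairs
$$(H,K)=(\xi^3,\ \eta^3)\qquad\text{and}\qquad(H,K)=(3\xi^2\eta,\ \xi\eta^2).$$
All four fields vanish at $0$ together with their first derivatives. Both pairs have $\{H,K\}=9\xi^2\eta^2\xi'\eta'$, and hence the same bracket. But $\sigma(v_H,v_K)|_0$ equals $-36\,dx\wedge dy$ for the first pair and $(24+12)\,dx\wedge dy$ for the second. This is a contradiction. ∎

The cocycle $b$ vanishes on $D_{\rm vol}$. So Theorem 3 also shows that, for $N\ge2$, the Lie group extension $E$ is inequivalent to the extension by $\Omega^2$ defined by any multiple of $db$.
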